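\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\St}{\mathbb{S}^n_\theta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The capillary Christoffel--Minkowski problem with bounded data]{Regularity for the capillary and the closed Christoffel--Minkowski problem\\ with bounded data}
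\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Christoffel--Minkowski problem of any order for a measurable density that lies between two positive constants. For closed convex bodies, and for capillary convex bodies with a non-obtuse contact angle, every balanced density of this kind has a variational solution, although it may have no exact one. We prove that the area measure of the variational solution again lies between two positive constants, that the solution is strictly convex, and that its support function is of class $C^{1,\alpha}\cap W^{2,1+\eps}$ up to the boundary. For exact solutions we prove the same estimates at every contact angle, including the obtuse ones, where a $C^2$ estimate fails.
\end{abstract}

\maketitle

\section{Introduction}

The Christoffel--Minkowski problem asks for a convex body in $\R^{n+1}$ whose $k$-th area measure has a given density $f$ on $\Sn$. For $k=n$ its theory has two parts. By Minkowski's theorem, every positive balanced $f$ is admissible. If $f$ merely lies between two positive constants, then the support function of the solution is $C^{1,\alpha}$ by Caffarelli \cite{C91}, and $W^{2,1+\eps}$ by De Philippis--Figalli \cite{DF}, De Philippis--Figalli--Savin \cite{DFS} and Schmidt \cite{Schm}.

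For $k<n$ the first part fails, even for smooth $f$. Firey \cite{F} and Berg \cite{B} found the admissible data for $k=1$. Guan--Ma \cite{GM} and Sheng--Trudinger--Wang \cite{STW} showed that the convexity of $f^{-1/k}$ is sufficient. Very recently, Hu--Xiong, Mussnig--Ulivelli, Xi \cite{Xi} and Dare--Hug--Kiderlen \cite{DHK} found a substitute for Minkowski's theorem; see \cite{DHK} for an account of these works. The extremal problem behind Minkowski's proof is solvable for every $k$, and its solution has the prescribed area measure whenever any convex body does. For bounded $f$, this \emph{variational solution} is known to have interior points and an absolutely continuous $k$-th area measure \cite{Xi,DHK}. The present article supplies the second part of the theory for these solutions, both in the closed case and in the presence of a capillary boundary.

\subsection{Motivation and set up}
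Let $n\ge2$ and $1\le k\le n$. Write $E=E_{n+1}$ and $x=(x',x_{n+1})$, and let $\omega$ be the spherical Lebesgue measure. The support function $h_K$ is regarded both as a function on $\Sn$ and as a $1$-homogeneous function on $\R^{n+1}$. For $\theta\in(0,\pi)$ put
\[
\St=\{\nu\in\Sn:\nu_{n+1}\ge\cos\theta\},\qquad B_\theta=(B-\cos\theta\,E)\cap\overline{\R^{n+1}_+},
\]
where $B$ is the closed unit ball. A smooth strictly convex hypersurface in $\overline{\R^{n+1}_+}$ with contact angle $\theta$ has Gauss image $\St$. Mei--Wang--Weng \cite{MWW} introduced its $k$-th capillary area measure. Up to normalization, prescribing this measure amounts to finding a convex solution of
\begin{equation}\label{pde}
\sigma_k(\nabla^2h+h\sigma)=\tbinom nk f\quad\text{in }\St,\qquad \nabla_\mu h=\cot\theta\,h\quad\text{on }\p\St .
\end{equation}
Here $\sigma$ is the round metric and $\mu$ is the outer conormal. It is necessary that $f$ be \emph{balanced}, that is, $\int_{\St}\nu'f\,d\omega=0$. The case $k=n$ was solved for $\theta\le\frac\pi2$ in \cite{MWW2}. For lower orders there is the following result; see also \cite{HIS}.

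\medskip
\noindent\textbf{Theorem A} (\cite{MWW})\textbf{.} \emph{Let $\theta\le\frac\pi2$ and $k<n$. Suppose that $f$ can be joined to $1$ by a path of positive balanced $C^2$ functions $q$ with $\nabla^2q^{-1/k}+q^{-1/k}\sigma\ge0$ in $\St$ and $\nabla_\mu q\ge0$ on $\p\St$. Then \eqref{pde} has a classical solution with $\nabla^2h+h\sigma>0$.}
\medskip

The proof differentiates $f$ twice. It uses $\theta\le\frac\pi2$ both for the $C^2$ estimate and for the constant rank theorem. To dispense with these assumptions we need a weak formulation.

\begin{defn}
For $\theta\in(0,\pi)$, let $\K_\theta$ be the class of nonempty compact convex sets $K\subset\overline{\R^{n+1}_+}$ such that every supporting hyperplane whose outer normal satisfies $\nu_{n+1}\le\cos\theta$ meets the face $F=K\cap\p\R^{n+1}_+$. Equivalently,
\begin{equation}\label{vert}
h_K(x-tE)=h_K(x)\qquad\text{whenever }x_{n+1}\le\cos\theta\,|x|\text{ and }t\ge0 .
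\end{equation}
For $K\in\K_\theta$ we define, in terms of mixed area measures and mixed volumes,
\[
S_k^\theta(K)=S(K[k],B_\theta[n-k])\big|_{\St},\qquad \V(K)=V(K[k+1],B_\theta[n-k]).
\]
\end{defn}

We include closed convex bodies by the convention $\theta=\pi$. In that case $\St=\Sn$, $B_\pi=B$, $\K_\pi$ consists of all nonempty compact convex sets, $S_k^\pi=S_k$ is the classical area measure, and balanced means $\int\nu f\,d\omega=0$. A translation is \emph{admissible} if it is horizontal or if $\theta=\pi$.

\medskip
\noindent\textbf{Capillary Christoffel--Minkowski problem.} \emph{Given a balanced $f>0$ on $\St$, find $K\in\K_\theta$ with $S_k^\theta(K)=f\omega$.}
\medskip

We call such a $K$ an \emph{exact solution}. Classical convex solutions of \eqref{pde} are exact solutions. The next notion is the capillary form of the one in \cite{DHK}.

\begin{defn}
A \emph{variational solution} for $f$ is a set $K\in\K_\theta$ with $\V(K)>0$ such that
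\begin{equation}\label{VI}
\int_{\St}h_L\,dS_k^\theta(K)\le\int_{\St}h_Lf\,d\omega\quad\text{for all }L\in\K_\theta,\quad\text{with equality for }L=K.
\end{equation}
\end{defn}

Every exact solution is variational. Conversely, let $\theta\in(0,\frac\pi2]\cup\{\pi\}$. By \cite[Theorem 1.1]{DHK} and Lemma \ref{exist} below, all variational solutions for $f$ have the same measure $S_k^\theta$. So they are exact as soon as an exact solution exists.

\subsection{Main results}
Throughout, $0<\lambda\le\Lambda$ are fixed. The positive constants $c,C,\alpha,\eps$ depend only on $n,\theta,\lambda,\Lambda$, and $c,C$ may change from line to line. We call a normal $\nu$ \emph{simple} if no point of $K$ with outer normal $\nu$ has a second outer unit normal.

\begin{thm}\label{main}
Let $\theta\in(0,\frac\pi2]\cup\{\pi\}$, and let $f$ be any balanced measurable function on $\St$ with $\lambda\le f\le\Lambda$. Then $f$ has a variational solution, and every variational solution $K$ satisfies
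\[
S_k^\theta(K)=g\,\omega,\qquad c\le g\le C,
\]
with $g=f$ at almost every simple normal. Moreover, all conclusions of Theorem \ref{reg} hold for $K$.
\end{thm}

\begin{thm}\label{reg}
Let $\theta\in(0,\pi]$, and let $K\in\K_\theta$ satisfy
\begin{equation}\label{pinch}
\lambda\,\omega\le S_k^\theta(K)\le\Lambda\,\omega\quad\text{on }\St .
\end{equation}
Then $K$ contains a ball of radius $c$ and, after an admissible translation,
\[
\|h_K\|_{C^{1,\alpha}(\St)}+\|h_K\|_{W^{2,1+\eps}(\St)}\le C .
\]
Each supporting hyperplane with normal in $\St$ meets $K$ in a single point, and for $\theta<\pi$ the Robin condition in \eqref{pde} holds at every point of $\p\St$. On $\St$, all area measures $S_1(K),\dots,S_n(K)$ are absolutely continuous, with densities bounded by $C$ in $L^{1+\eps}$.
\end{thm}

Theorem \ref{main} requires neither smoothness nor convexity of $f$, nor a boundary condition on $f$, nor the solvability of \eqref{pde}. To our knowledge it is new already for closed bodies when $2\le k<n$. Theorem \ref{reg} applies to exact solutions at obtuse angles, where $\St$ is not convex. For such angles and $k\ge2$, the Hessian can be unbounded even if $f$ is smooth; see Example \ref{example}. We do not know whether Theorem \ref{main} extends to obtuse angles.

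The proof has two steps. A variational solution solves a free boundary problem, in which the constraint of convexity redistributes the mass of $f$ inside the normal cones of $K$. We first show that this can neither concentrate nor deplete the mass by more than a fixed factor. The upper bound follows the argument of \cite{Xi,DHK}, which compares Hessians along a normal cone. The lower bound is the new point. It rests on a contraction property of the faces of the polar body.

In the second step we attach to each point and each height a matrix $Q$, the Hessian of $h_K$ at that scale, and prove that $\sigma_k(Q)$ lies between two constants. This single estimate takes the place of the affine invariance of the Monge--Amp\`ere equation. Near $\p\St$, condition \eqref{vert} ensures that a fixed portion of every section lies in $\St$, so no boundary barrier is needed.

\medskip
\textbf{Organization of the article.} Section \ref{s2} collects facts about mixed area measures and capillary convex bodies. Section \ref{s3} contains the a priori estimates, and Section \ref{s4} the density bounds for variational solutions. The theorems are deduced in Section \ref{s5}.

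\section{Preliminaries}\label{s2}

\subsection{Basic properties of mixed area measures}
We use the following standard facts; see \cite{Sch}.

\smallskip
(P1) The measure $S(K_1,\dots,K_n)$ is nonnegative and centered. It is multilinear and weakly continuous in the bodies, and $\int h_L\,dS(K_1,\dots,K_n)=(n+1)V(L,K_1,\dots,K_n)$. For $C^2$ support functions, its density is the mixed discriminant of the matrices $W_{K_i}=\nabla^2h_{K_i}+h_{K_i}\sigma$. In particular, $S_n(K+B)=\sum_j\binom njS_j(K)$.

\smallskip
(P2) The \emph{chart with pole} $\xi\in\Sn$ is the map $y\mapsto(\xi+y)/|\xi+y|$ on $\xi^\perp\cong\R^n$. In this chart, $S(K_1,\dots,K_n)$ is $\sqrt{1+|y|^2}$ times the mixed Monge--Amp\`ere measure of the convex functions $h_{K_i}(\xi+y)$. Mollification gives a comparison principle: if $h_{L'}-h_L$ is locally convex over an open set $O\subset\Sn$, then $S(L,K_2,\dots,K_n)\le S(L',K_2,\dots,K_n)$ on $O$. In particular, the measure on $O$ depends only on the support functions on $O$, modulo linear functions.

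\smallskip
(P3) The function $h_K$ has a second order expansion almost everywhere. The absolutely continuous part of $S_j(K)$ has density $\binom nj^{-1}\sigma_j(W_K)=\binom nj^{-1}\sigma_j(D^2h_K)$.

\smallskip
(P4) Let $K$ lie in a linear subspace $U$ of dimension $d$, where $k<d\le n$. Write $\nu=\sin\psi\,a+\cos\psi\,b$ with unit vectors $a\in U$ and $b\in U^\perp$. Off $U^\perp$,
\begin{equation}\label{flat}
dS_k(K)=c_{n,k,d}\,\sin^{d-1-k}\psi\,\cos^{n-d}\psi\;d\psi\,dS_k^U(K)(a)\,db,
\end{equation}
where $S_k^U$ is the area measure in $U$. For bodies that are smooth in $U$ this is immediate from $h_K(\nu)=\sin\psi\,h_K(a)$, and the general case follows by continuity. If $\dim K=d$, then $S^U_k(K)$ charges every open hemisphere. If $\dim K=k$, then $S_k(K)$ is a nonzero uniform measure on a great subsphere. If $\dim K<k$, it vanishes.

\subsection{Some properties of capillary convex bodies}
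By \eqref{vert}, the class $\K_\theta$ is closed under Minkowski sums, dilations and limits. Let $\theta<\pi$ and $K\in\K_\theta$. Outside $\St$, the support functions of $K$ and $B_\theta$ agree with those of horizontal sets. Hence $S(K[k],B_\theta[n-k])$ is concentrated on $\St\cup\{-E\}$. It follows that $S_k^\theta(K)$ is weakly continuous in $K$ and, as $h_L(-E)=0$, that
\begin{equation}\label{mv}
\int_{\St}h_L\,dS_k^\theta(K)=(n+1)V(L,K[k],B_\theta[n-k]),\qquad L\in\K_\theta .
\end{equation}
By (P2), $S_k^\theta(K)=S_k(K)$ in the interior of $\St$. We first show that an upper bound passes across $\p\St$.

\begin{lem}\label{belt}
Let $\theta<\pi$, $K\in\K_\theta$ and $S_k^\theta(K)\le\Lambda\omega$. Then $S_k(K)=S_k^\theta(K)$ on $\St$, and $S_k(K)\le C|\nu'|^{-k}\omega$ on $\Sn\setminus(\St\cup\{-E\})$.
\end{lem}

\begin{proof}
This is clear for $k=n$, so let $k<n$. We work away from $\pm E$. Let $D$ be the horizontal unit disc. Then $W_D=\Pi/|\nu'|$, where $\Pi$ is the projection onto the directions tangent to the latitudes. Split $S_k(K)=\m_1+\m_2$, where
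\[
\m_2=|\nu'|^{n-k}S(K[k],D[n-k]).
\]
For a smooth body, $\m_1$ has density $\binom nk^{-1}\sigma_k(\Pi W_K\Pi)$. So $\m_1\ge0$ in general. Outside $\St$ we have $\m_2=0$. Since $h_{B_\theta}-ch_D$ is locally convex near $\p\St$, (P2) and the hypothesis give $\m_2(\p\St)=0$.

Put $\tau=x_{n+1}/|x'|$ and $t_0=\cot\theta$, so that $\St=\{\tau\ge t_0\}$. The function $G_t=(x_{n+1}-t|x'|)_+$ becomes a support function after adding a large multiple of $h_D$. Thus $M_t=S(K[k],D[n-k-1],G_t)$ is defined by linearity and is weakly continuous in $t$.

For $\chi\in C_c^\infty(\R)$, the matrix $W$ of the function $\int\chi(t)G_t\,dt$ has the eigenvalue $\chi(\tau)|\nu'|^{-3}$ along the meridians. Its eigenvalue along the latitudes is $-|\nu'|^{-1}\int_{-\infty}^\tau t\chi(t)\,dt$. Therefore
\begin{equation}\label{split}
|\nu'|^{n-k}\int\chi(t)M_t\,dt=\frac{\chi(\tau)}{(n-k)|\nu'|^2}\,\m_1-\Big(\int_{-\infty}^\tau t\chi(t)\,dt\Big)\m_2 .
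\end{equation}
This is a pointwise identity for smooth convex bodies, and it holds for all convex bodies by continuity.

Let $\chi\ge0$ have integral one, and let its support shrink to $t_0$. The left side of \eqref{split} converges weakly to a limit which does not depend on the choice of the functions $\chi$. So does the last term, because $\m_2(\p\St)=0$. Hence the same is true of $\chi(\tau)\m_1$.

A choice with $\chi(t_0)\to\infty$ shows that $\m_1(\p\St)=0$, which gives the first assertion. A choice supported in $\{t>t_0\}$, where $\m_1\le\Lambda\omega$, shows that the limit is at most $C\HH^{n-1}$ on $\p\St$. Finally, take $\chi$ supported in $\{t<t_0\}$, where $\m_1=S_k(F)$. By \eqref{flat} with $U=\R^n$, the limit is a fixed positive multiple of $S_k^U(F)$. Thus $S_k^U(F)$ has density at most $C$, and \eqref{flat} gives the second assertion.
\end{proof}

Now let $\theta\in(0,\frac\pi2]\cup\{\pi\}$, and let $f$ be as in Theorem \ref{main}. For $K\in\K_\theta$ we introduce the centered measures
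\[
\eta=S(K[k],B_\theta[n-k]),\qquad \rho=f\omega|_{\St}+\Big(\int_{\St}\nu_{n+1}f\,d\omega\Big)\delta_{-E}.
\]
The atom of $\rho$ is positive for $\theta\le\frac\pi2$ and absent for $\theta=\pi$.

\begin{lem}\label{exist}
A variational solution exists. Every variational solution $K$ satisfies
\begin{equation}\label{VI2}
\int_{\Sn}h_L\,d\eta\le\int_{\Sn}h_L\,d\rho\quad\text{for all }L\in\K_\pi,\quad\text{with equality for }L=K.
\end{equation}
\end{lem}

\begin{proof}
If $0\in L\in\K_\theta$, then $h_L(\nu)\ge(p\cdot\nu)_+$ for all $p\in L$. Hence
\begin{equation}\label{coercive}
\int_{\St}h_L\,d\omega\ge c\max_{p\in L}|p| .
\end{equation}
So $\V$ attains a positive maximum on the set of $L\in\K_\theta$ with $0\in L$ and $\int h_Lf\,d\omega=1$, say at $K_0$. Since $f$ is balanced, $\V(K_0+tL)\le(1+t\int h_Lf\,d\omega)^{k+1}\V(K_0)$ for all $L\in\K_\theta$ and $t\ge0$. Differentiating at $t=0$ and using \eqref{mv}, we see that $((n+1)\V(K_0))^{-1/k}K_0$ satisfies \eqref{VI}.

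It remains to prove \eqref{VI2} for $\theta\le\frac\pi2$. Translate $L$ so that $h_L(-E)=0$, and put
\[
L'=\{x: x\cdot\nu\le h_L(\nu)\text{ for all }\nu\in\St\cup\{-E\}\}.
\]
Then $h_{L'}=h_L$ on $\St\cup\{-E\}$. Let $\nu\in\p\St$. The conormal $\mu$ at $\nu$ points downwards, is orthogonal to $\nu$, and has nonpositive inner product with every element of $\St$. A point of $L'$ with normal $\nu$ can therefore be moved in the direction $\mu$, inside $L'$, until it reaches $\p\R^{n+1}_+$. There all positive combinations of $\nu$ and $-E$ are normals. Thus $L'\in\K_\theta$, and \eqref{VI} for $L'$ gives \eqref{VI2}.
\end{proof}

\section{A priori estimates}\label{s3}

\subsection{\texorpdfstring{$C^0$}{C0} estimate}

\begin{lem}\label{C0}
Let $K$ be as in Theorem \ref{reg}, or a variational solution as in Theorem \ref{main}. Then $K$ contains a ball of radius $c$, and an admissible translate of $K$ lies in $CB$.
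\end{lem}

\begin{proof}
Translate so that $0\in K$, and let $R=\max_{p\in K}|p|>0$. In both cases,
\[
\int h_{B_\theta}\,dS_k^\theta(K)\le C,\qquad \int h_K\,dS_k^\theta(K)\ge\lambda\int_{\St}h_K\,d\omega .
\]
The Alexandrov--Fenchel inequality gives $\V(K)^k\,|B_\theta|\le V(K[k],B_\theta[n+1-k])^{k+1}$. With \eqref{mv} and \eqref{coercive} we obtain $cR\le\V(K)\le C$. Since also $\V(K)\le CR^{k+1}$, it follows that $R\le C$ and $\V(K)\ge c$.

Both \eqref{pinch} and \eqref{VI} survive Hausdorff limits of $K$ and weak$^*$ limits of $f$. By compactness, it therefore suffices to prove that each $K$ has interior points. Suppose that $d=\dim K\le n$, and let $U$ be the direction space of $K$.

Under \eqref{pinch}, the measure $S_k(K)$ is nonzero, and by Lemma \ref{belt} it has a locally bounded density away from $-E$. This contradicts (P4) for every value of $d$.

For a variational solution we have $d>k$, since $\V(K)>0$. We argue as in \cite{Xi,DHK}, and first choose a unit vector $e\in U^\perp$. If $\theta=\pi$, any choice will do. If $\theta\le\frac\pi2$ and $K$ is horizontal, take $e=E$. Otherwise $K$ has a point above $\p\R^{n+1}_+$, and by \eqref{vert} it contains the cone of contact angle $\theta$ below that point. This forces $\theta=\frac\pi2$ and $E\in U$, and again any $e$ will do. In all cases \eqref{flat} gives, for small $s>0$,
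\[
\eta\big(\{\nu\in\operatorname{int}\St:\ \nu\cdot e\ge\tfrac12,\ \sin\psi\le s\}\big)\ge c_Ks^{d-k}.
\]
As \eqref{VI2} is invariant under all translations, we may put the origin in the relative interior of $K$. Then $h_K$ is comparable to $\sin\psi$. For $L=\conv(K\cup\{se\})$, the difference $h_L-h_K=(s\,e\cdot\nu-h_K)_+$ vanishes at the atom of $\rho$. So \eqref{VI2} yields $c_Ks^{1+d-k}\le C_Ks^{1+d}$, which is false for small $s$.
\end{proof}

\subsection{Estimates for the sections}
For the rest of this section, $K$ satisfies \eqref{pinch} and $K\subset CB$. In the chart with pole $\xi$, let $u(y)=h_K(\xi+y)$, and let $\Omega\subset\R^n$ be the closed set corresponding to $\St$. We use two kinds of charts, each with two balls $U=\{|y|<r\}$ and $U'=\{|y|<2r\}$.

\begin{itemize}
\item \emph{Interior charts.} Either $\theta=\pi$ and $r=1$, or $\theta<\pi$, $\xi=E$ and $2r=\tan\frac\theta3$. Then $\Omega$ contains a neighborhood of $\overline{U'}$.
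\item \emph{Boundary charts.} Here $\theta<\pi$, $\xi$ is horizontal and $r=r(\theta)$ is large. With $y=(y'',y_n)$ and $y_n=x_{n+1}$,
\[
\Omega=\big\{y_n\ge\cot\theta\sqrt{1+|y''|^2}\big\}.
\]
The function $u$ is nondecreasing in $y_n$, and constant on the vertical rays below $\p\Omega$.
\end{itemize}

Finitely many of the sets $U$ cover $\St$, and we fix one such chart. By (P2) and Lemma \ref{belt}, on every ball whose radius is bounded by one of our constants, the Hessian measure of $u$ satisfies
\begin{equation}\label{hess}
\sigma_k(D^2u)\le C\ \text{ on the whole ball},\qquad \sigma_k(D^2u)\ge c\ \text{ on its intersection with }\Omega .
\end{equation}

Define the symmetric convex sets
\[
Z(y,t)=\{z:\ \delta^2u(y;z)\le t\},\qquad \delta^2u(y;z)=u(y+z)+u(y-z)-2u(y).
\]
Lemma \ref{C0} gives $c|z|-C\le\delta^2u(y;z)\le C|z|$ for $y\in U'$. So for $y\in U'$ and $t\le2$ these sets lie in a fixed ball, on which \eqref{hess} is available. Write the John ellipsoid of $Z(y,t)$ as
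\[
\E(y,t)=\{z:\langle Q(y,t)z,z\rangle\le t\},\qquad \E\subset Z\subset\sqrt n\,\E,
\]
and let $q_1\ge\dots\ge q_n>0$ be the eigenvalues of $Q$. Put $\kappa=1/(34\sqrt n)$, and let $\m$ be the Monge--Amp\`ere measure of $u+\frac12|y|^2$. The next lemma holds for any convex function whose sets $Z$ are bounded.

\begin{lem}\label{elem}
\begin{enumerate}
\item $Z(y,t)\subset Z(y,st)\subset sZ(y,t)$ for $s\ge1$.
\item If $w\in\frac18Z(y,t)$, then $\frac14Z(y,t)\subset Z(y+w,t)\subset4Z(y,t)$.
\item Let $X\subset\R^n$ and $t:X\to\{1,\frac12,\frac14,\dots\}$. There are countably many $y_i\in X$ such that the sets $y_i+\kappa Z(y_i,t(y_i))$ are disjoint and the sets $y_i+\frac12\E(y_i,t(y_i))$ cover $X$.
\item If $A$ is positive definite and $\E=\{\langle Az,z\rangle\le t\}\subset Z(y,t)$, then
\[
\int_{y+\frac12\E}\tr(A^{-1}D^2u)\le C|\E|,\qquad \m(y+\tfrac12\E)\le C\det(I+A)\,|\E|.
\]
\end{enumerate}
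\end{lem}

\begin{proof}
(1) The function $\delta^2u(y;\cdot)$ is convex and vanishes at $0$.

(2) Let $l$ be an affine function supporting $u$ at $y$. Then $0\le u-l\le t$ on $y+Z(y,t)$. So $\delta^2u(y+w;z)\le2t$ for $w,z\in\frac12Z(y,t)$, and (1) gives the first inclusion for all such $w$. If $w\in\frac18Z(y,t)$, then $-w\in\frac12Z(y+w,t)$, and the roles of the two points can be exchanged.

(3) Choose a maximal disjoint family among the points with $t=1$. Enlarge it maximally by points with $t=\frac12$, and so on. For $y\in X$, the set $y+\kappa Z(y,t(y))$ meets some chosen set $y_i+\kappa Z_i$ with $t(y_i)\ge t(y)$. Applying (2) twice at a common point gives $Z(y,t(y))\subset16Z_i$. Hence $y-y_i\in17\kappa Z_i\subset\frac12\E_i$.

(4) The convex function $\tilde u(x)=t^{-1}(u-l)(y+\sqrt t\,A^{-1/2}x)$ takes values in $[0,1]$ on the unit ball. So the measures $\Delta\tilde u$ and $\det(I+D^2\tilde u)$ have mass at most $C$ on the ball of radius $\frac34$. This gives the first bound. For smooth $u$, expansion in principal minors in an eigenbasis of $A$ gives
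\[
\det(I+D^2u)=\det A\,\det(A^{-1}+D^2\tilde u)\le\det(I+A)\det(I+D^2\tilde u).
\]
The second bound follows by approximation.
\end{proof}

\begin{lem}\label{density}
For $y\in\Omega\cap U'$, $t\le2$ and $Z=Z(y,t)$, we have $|\Omega\cap(y+\kappa Z)|\ge c|Z|$.
\end{lem}

\begin{proof}
In an interior chart, $y+cZ\subset\Omega$. In a boundary chart with $\theta\ge\frac\pi2$, the complement of $\Omega$ is convex. Then $\Omega$ contains a half-space through $y$, and hence half of $y+\kappa Z$.

It remains to treat a boundary chart with $\theta<\frac\pi2$, where $\Omega$ is convex. Let $l$ support $u$ at $y$, and put $\zeta=\p_nl\ge0$. Given $z\in Z$, let $a,b\ge0$ be minimal with
\[
y+z+ae_n\in\Omega,\qquad y-z+be_n\in\Omega .
\]
Since $u$ is constant on the vertical rays below $\p\Omega$,
\[
0\le(u-l)(y+z+ae_n)=(u-l)(y+z)-\zeta a\le t-\zeta a,
\]
and likewise for $b$. With $d=\frac12(a+b)$, it follows that $\zeta d\le t$ and, by convexity, that $(u-l)(y+de_n)\le t$. The monotonicity of $u$ gives $(u-l)(y-de_n)\le\zeta d\le t$. Hence $de_n\in Z(y,2t)\subset2Z$.

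The convex set $P=(\Omega-y)\cap5Z$ therefore contains $0$, $de_n$ and $z+ae_n$. As $a\le2d$, we get $z\in2(P-P)$. Thus $|Z|\le2^n|P-P|\le C|P|$ by the Rogers--Shephard inequality. Finally, $y+\frac\kappa5P\subset\Omega\cap(y+\kappa Z)$.
\end{proof}

The following estimate is the basis of the rest of this section.

\begin{prop}\label{key}
Let $y\in\Omega\cap U'$, $t\le2$, $Z=Z(y,t)$ and $Q=Q(y,t)$. Then
\begin{equation}\label{vol}
c\le q_1\cdots q_k\le C .
\end{equation}
Moreover, there is a set $G\subset\Omega\cap(y+\kappa Z)$ with $|G|\ge c|Z|$ on which
\begin{equation}\label{good}
c\det(I+Q)\le\det(I+D^2u)\le C\det(I+Q).
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be the span of eigenvectors for $q_1,\dots,q_k$. For a positive semidefinite matrix, the determinant of its restriction to $N$ is at most its $\sigma_k$. Mollifying $u$ and using \eqref{hess}, we get
\[
\int_{N^\perp}\int_{w+N}\varphi\,d\MA(u|_{w+N})\,dw\le C\int\varphi
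\]
for continuous $\varphi\ge0$ supported in a fixed ball. The measures $\MA(u|_{w+N})$ are weakly continuous in $w$. So $\MA(u|_{w+N})\le C\HH^k$ in that ball for \emph{every} $w$.

We now use a centered section in the sense of Caffarelli \cite{C92}. For $p,z\in N$ let
\[
v_p(z)=u(y)+\tfrac t2+p\cdot z-u(y+z),\qquad T_p=\{v_p>0\}.
\]
By Lemma \ref{C0}, the set of $p$ for which $T_p$ is bounded is nonempty, open and bounded. The integral $\int_N(v_p)_+$ is lower semicontinuous in $p$, and it is finite exactly on this set. It therefore has a minimum point $p$, at which its gradient $\int_{T_p}z\,dz$ vanishes.

Thus $T=T_p$ has centroid $0$, which implies $-T\subset kT$. For $z\in T$ we get $v_p(\pm z/k)>0$, and hence $z/k\in Z$. Consequently $T\subset\E':=k\sqrt n\,\E(y,t)\cap N$.

The convex function $-v_p$ vanishes on $\p T$ and equals $-\frac t2$ at $0$. So its subgradient image of $T$ contains the interior of $\frac t2(\E')^\circ$, where the polar is taken in $N$. Therefore
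\[
\frac{c\,t^k}{\HH^k(\E')}\le\MA(-v_p)(T)\le C\HH^k(\E').
\]
Since $\HH^k(\E')^2\le Ct^k/(q_1\cdots q_k)$, the upper bound in \eqref{vol} follows.

By Lemma \ref{elem}(4), Lemma \ref{density} and Chebyshev's inequality, $D^2u\le CQ$ on a set $G\subset\Omega\cap(y+\kappa Z)$ with $|G|\ge c|Z|$. By \eqref{hess} and (P3), we may assume that $\sigma_k(D^2u)\ge c$ on $G$. There the eigenvalues $p_1\ge\dots\ge p_n$ of $D^2u$ satisfy
\[
p_i\le Cq_i,\qquad p_1\cdots p_k\ge c .
\]
This gives the lower bound in \eqref{vol}. Together with the upper bound, it also gives $p_i\ge cq_i$ for $i\le k$. For $i>k$ we have $q_i\le q_k\le C$, so \eqref{good} follows.
\end{proof}

\subsection{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimate}
We first show that if $u$ is almost affine on a short segment, then it is so a little beyond the endpoint.

\begin{lem}\label{balance}
Let $y,y+w\in\Omega\cap U'$, $|w|^2\le t\le1$ and $w\in Z(y+w,t)$. Then $cw\in Z(y,t)$.
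\end{lem}

\begin{proof}
For $z\in Z(y,t)$, convexity gives $u(y+w\pm\frac z2)\le\frac12u(y\pm z)+\frac12u(y+2w)$. Hence
\[
\delta^2u(y+w;\tfrac z2)\le\tfrac12\delta^2u(y;z)+\delta^2u(y+w;w)\le2t .
\]
So $Z(y+w,2t)$ contains $\frac12Z(y,t)$ and $w$. For $Q=Q(y,t)$ and $Q'=Q(y+w,2t)$ this means
\[
Q'\le CQ,\qquad \langle Q'w,w\rangle\le Ct .
\]
In particular, $Q'+q_kI\le C(Q+q_kI)$. On the other hand, \eqref{vol} at both points gives
\[
\det(Q'+q_kI)\ge q_1'\cdots q_k'\,q_k^{n-k}\ge c\,q_1\cdots q_k\,q_k^{n-k}\ge c\det(Q+q_kI).
\]
The two facts together imply $Q+q_kI\le C(Q'+q_kI)$. Since $q_k\le C$ and $|w|^2\le t$, we obtain $\langle Qw,w\rangle\le Ct$.
\end{proof}

The rest of the argument is one-dimensional, as in the work of Forzani--Maldonado \cite{FM} on the Monge--Amp\`ere equation.

\begin{prop}\label{C1a}
The function $u$ is differentiable at every point of $\Omega\cap U$, and there $|Du(y_1)-Du(y_2)|\le C|y_1-y_2|^\alpha$.
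\end{prop}

\begin{proof}
There are $s_0>0$ and a fixed basis of unit vectors $e$ such that $y+se\in\Omega\cap U'$ whenever $y\in\Omega\cap U$ and $0\le s\le s_0$. In a boundary chart, take the basis close to $e_n$.

Fix such $y$ and $e$. Let $\gamma$ be the second derivative, as a measure on $\R$, of $s\mapsto u(y+se)+\frac12s^2$, and put $\Gamma(s)=\gamma([-s,s])$. After decreasing $s_0$, Lemma \ref{balance} applies for $0<s\le s_0$ with
\[
w=se,\qquad t=\delta^2u(y+w;w)+s^2=\int(s-|\tau-s|)_+\,d\gamma(\tau).
\]
It gives a constant $c_0\in(0,1)$ with
\[
\int(c_0s-|\tau|)_+\,d\gamma(\tau)=\delta^2u(y;c_0w)+c_0^2s^2\le2t .
\]
Let $b=c_0/8$. The left side is at least $4bs\,\Gamma(bs)$, while
\[
t\le bs\,\Gamma(bs)+s\big(\Gamma(2s)-\Gamma(bs)\big).
\]
Therefore $(1+b)\Gamma(bs)\le\Gamma(2s)$. Iteration gives $\Gamma(s)\le Cs^\alpha$, and so $\delta^2u(y;se)\le Cs^{1+\alpha}$.

Since $\delta^2u(y;\cdot)$ is convex and even, and $u$ is Lipschitz, we conclude that $\delta^2u(y;z)\le C|z|^{1+\alpha}$ for all $z$. Thus $0\le(u-l_y)(y+z)\le C|z|^{1+\alpha}$ for every affine function $l_y$ supporting $u$ at $y$. This proves differentiability. It also gives $|l_{y_1}-l_{y_2}|\le C|y_1-y_2|^{1+\alpha}$ on the ball of radius $|y_1-y_2|$ about $y_1$, which is the H\"older estimate.
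\end{proof}

\subsection{\texorpdfstring{$W^{2,1+\eps}$}{W2,1+epsilon} estimate}
We use the stopping time scheme of \cite{DF,DFS}. Applying it to $S_n(K+B)$ treats all area measures at once.

\begin{prop}\label{W21}
On $\St$, the measure $S_n(K+B)$ is absolutely continuous, and its density $\mathcal J$ satisfies $\|\mathcal J\|_{L^{1+\eps}(\St)}\le C$.
\end{prop}

\begin{proof}
In a chart, $S_n(K+B)$ is comparable to $\m$ on bounded sets. The density $\mathcal J$ of its absolutely continuous part is comparable to $J=\det(I+D^2u)$. Put $m(y,t)=\det(I+Q(y,t))$. For $y\in X:=\Omega\cap U$ we have $m(y,1)\le M_0$ for a constant $M_0$, and $m(y,\frac t2)\le Cm(y,t)$ by Lemma \ref{elem}(1). For $M\ge M_0$ let
\[
X_M=\{y\in X:\ m(y,2^{-i})\le M\text{ for all }i\ge0\}.
\]

We claim that $\m\le CM\,dy$ on $X_M$. Let $\hat Z,\hat\E,\hat Q$ be the objects associated with $u+\frac12|y|^2$. Then
\[
\tfrac12\big(Z\cap\{|z|^2\le t\}\big)\subset\hat Z\subset Z\cap\{|z|^2\le t\},
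\]
so $\hat Q\le C(I+Q)$. Lemma \ref{elem}(4) gives $\m(y+\frac12\hat\E)\le CM|\hat Z|$ for $y\in X_M$ and dyadic $t$. Given a subset $Y$ of $X_M$ and an open set $O\supset Y$, choose for each $y\in Y$ a dyadic height so small that $y+\hat Z\subset O$. Lemma \ref{elem}(3) then gives $\m(Y)\le CM|O|$, which proves the claim.

For $y\in X\setminus X_M$, let $t(y)$ be the largest dyadic height with $m(y,t)>M$. Then $M<m(y,t(y))\le CM$. Choose points $y_i$ by Lemma \ref{elem}(3). The corresponding sets $G_i$ of Proposition \ref{key} are disjoint, and $cM\le J\le CM$ on them. By Lemma \ref{elem}(4),
\[
\m(X\setminus X_M)\le CM\sum_i|Z_i|\le C\sum_i\int_{G_i}J\le C\int_{\St\cap\{cM<\mathcal J\le CM\}}\mathcal J\,d\omega .
\]
By the claim, the left side dominates both the singular part of $\m$ on $X$ and $\int_{X\cap\{J>CM\}}J$. Letting $M\to\infty$ shows that the singular part vanishes.

Now put $\Phi(M)=\int_{\St\cap\{\mathcal J>M\}}\mathcal J\,d\omega$ and sum over the charts. For a large constant $C_1$ we get
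\[
\Phi(C_1M)\le C_1\big(\Phi(M/C_1)-\Phi(C_1M)\big),\qquad M\ge M_0 .
\]
Thus $\Phi(C_1M)\le\frac{C_1}{1+C_1}\Phi(M/C_1)$. Since $\Phi\le C$, iteration gives $\Phi(M)\le CM^{-2\eps}$ for some $\eps>0$, and the assertion follows.
\end{proof}

\section{Density bounds for variational solutions}\label{s4}

In this section $\theta$, $f$ and $K$ are as in Theorem \ref{main}. Inequality \eqref{VI2} is invariant under all translations. By Lemma \ref{C0} we may therefore choose the origin so that $h=h_K$ satisfies $c\le h\le C$ on $\Sn$. Let $P=\{h\le1\}$ be the polar body. We identify $\Sn$ with $\p P$ by the radial map, which is uniformly bi-Lipschitz. At points where $h$ has a second order expansion, put $g=\binom nk^{-1}\sigma_k(W_K)$. By (P3), $g\omega$ is the absolutely continuous part of $\eta$ on $\St$.

For a nonempty compact set $A\subset\p P$ and $x\in P$, define
\[
w_A(x)=\max\{t\in[0,1]:\ x=ta+(1-t)b\ \text{ for some }a\in\conv A,\ b\in P\}.
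\]
This function is concave and upper semicontinuous, and it equals $1$ on $A$. The next lemma says that $\rho$ arises from $\eta$ by spreading mass inside the faces of $P$. Sweeping of this kind is familiar from Rochet--Chon\'e \cite{RC}, and a version with kernels appears in \cite{DHK}.

\begin{lem}\label{sweep}
We have $\int w_Ah\,d\rho\le\int w_Ah\,d\eta$.
\end{lem}

\begin{proof}
The function $w_A$ is a decreasing limit of functions $w=\min_i(a_i+p_i\cdot x)$, where each minimum is finite. For small $s>0$, the function $\max_i\big((1-sa_i)h(\nu)-s\,p_i\cdot\nu\big)$ is a support function. On $\Sn$ it equals $h-swh$. Insert it in \eqref{VI2}, use $\int h\,d\eta=\int h\,d\rho$, and pass to the limit.
\end{proof}

The following comparison of Hessians is a simple form of the one in \cite{ALL,Xi}.

\begin{lem}\label{compare}
Let $x=ty+(1-t)b$ with $x,y\in\p P$, $b\in P$ and $0<t\le1$. Suppose that $h$ has a second order expansion at $y$. Then $h$ is touched from above by a quadratic polynomial near $x$. If $h$ has a second order expansion at $x$ as well, then $g(x)\le Ct^{-k}g(y)$.
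\end{lem}

\begin{proof}
Since $h(x)=h(y)=1\ge h(b)$, convexity gives
\[
h(x+z)\le t\,h(y+z/t)+1-t=h(x)+Dh(y)\cdot z+\tfrac1{2t}\langle D^2h(y)z,z\rangle+o(|z|^2).
\]
This proves the first assertion. It also gives $D^2h(x)\le t^{-1}D^2h(y)$ whenever the left side exists. The second assertion follows, because $c\le|x|,|y|\le C$.
\end{proof}

\begin{prop}\label{upper}
On $\St$ we have $\eta=g\omega$ with $g\le C$. Moreover, $g\le f$ at almost every simple normal.
\end{prop}

\begin{proof}
As in \cite{DHK}, we cancel the common part of $\eta$ and $\rho$. We may assume $\eta\ne\rho$. Let $G$ be the set of interior points of $\St$ at which $h$ has a second order expansion and $g\le f\le\Lambda$. The measure $(\rho-\eta)_+$ is concentrated on $G$, together with $-E$ if $\theta<\pi$. Exhaust this set in measure by increasing compact subsets $A_j$. By Lemma \ref{sweep} and $\int h\,d\eta=\int h\,d\rho$,
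\[
\int(1-w_{A_j})h\,d(\eta-\rho)_+\le\int(1-w_{A_j})h\,d(\rho-\eta)_+\longrightarrow0 .
\]
So $w_{A_j}(x)\to1$ for $(\eta-\rho)_+$-almost every $x\in\St$.

Fix such an $x$. By Carath\'eodory's theorem, it is a convex combination of at most $n+2$ points of $A_j$ and one point of $P$, the last with a weight that tends to $0$. If $\theta<\pi$, then $x$ has distance at least $c$ from the point of $\p P$ in the direction $-E$. The weight of that point is therefore at most $1-c$. Hence for large $j$, some $y\in G$ has weight at least $c$, and Lemma \ref{compare} applies.

In particular, $h$ is touched from above by a quadratic polynomial near $x$. In a chart, the subgradient image of a ball of small radius $s$ about $x$ then has diameter $O(s)$. So $S_n(K+B)$ has finite upper density at $x$. The same holds for $\eta$ by (P2), because $h_{B_\theta}$ is $C^{1,1}$ near $\St$.

The singular part of $\eta$ on $\St$ is dominated by $(\eta-\rho)_+$, and it has infinite density almost everywhere with respect to itself. Hence it vanishes. At almost every point of $\{g>f\}$, Lemma \ref{compare} now gives $g(x)\le Cg(y)\le C\Lambda$. Such a point differs from $y$, so it lies on a nondegenerate segment in $\p P$ and is not a simple normal.
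\end{proof}

For the lower bound we must rule out that $w_A$ is small on most of its support. The proof approximates the faces of $P$ by cones with finitely many vertices, an idea used by Caravenna--Daneri \cite{CD} to disintegrate Lebesgue measure along the faces of a convex function.

\begin{lem}\label{contract}
For every nonempty compact $A\subset\St$,
\[
\omega(\St\cap\{w_A>0\})\le C\,\omega(\St\cap\{w_A\ge\tfrac12\}).
\]
\end{lem}

\begin{proof}
Fix $\tau>0$, and consider the compact set $Y=\St\cap\{w_A\ge\tau\}\subset\p P$. Let $0<s<1$. If $x=ta+(1-t)b$ with $t>0$, then $x/(1-t+\frac t{1+s})$ is a convex combination of $(1+s)a$ and $b$. Hence $Y$ lies in the interior of $\conv(P\cup(1+s)A)$. By compactness, it lies in the interior of
\[
P_s=\conv(P\cup\{a_1,\dots,a_N\})
\]
for finitely many $a_i\in(1+s)A$.

Let $Y_s$ be the radial projection of $Y$ onto $\p P_s$. It is disjoint from $P$, so every supporting hyperplane of $P_s$ at a point of $Y_s$ contains some $a_i$. The points of $\p P_s$ with more than one supporting hyperplane form an $\HH^n$-null set. Remove from $Y_s$ all $x$ such that $x$, or one of the points $\frac12(x+a_i)$, belongs to this set. This removes a null set.

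For the remaining $x$, let $a(x)$ be the first $a_i$ in the supporting hyperplane at $x$, and put
\[
\Psi(x)=\tfrac12(x+a(x))\in\p P_s .
\]
The points $x$ and $\Psi(x)$ have the same unique supporting hyperplane. Hence $\Psi(x)$ determines $a(x)$, and then $x$. So $\Psi$ is injective, and on each of finitely many Borel pieces it is a homothety of ratio $\frac12$. Consequently
\[
\HH^n(\Psi(Y_s))=2^{-n}\HH^n(Y_s).
\]
It follows that the radial projection $Y'_s$ of $\Psi(Y_s)$ satisfies $\omega(Y_s')\ge c\,\omega(Y)$, with $c$ independent of $s$ and $\tau$.

The cone over $\St$ is convex, so $Y'_s\subset\St$. As $s\to0$, every limit point of the sets $\Psi(Y_s)$ lies in $\p P$ and is the midpoint of a point of $A$ and a point of $P$. Thus $Y_s'$ eventually lies in any given neighborhood of the compact set $\St\cap\{w_A\ge\frac12\}$. This set therefore has measure at least $c\,\omega(Y)$. Now let $\tau\to0$.
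\end{proof}

\begin{prop}\label{lower}
We have $g\ge c$ almost everywhere on $\St$, and $g\ge f$ at almost every simple normal.
\end{prop}

\begin{proof}
If $\theta\le\frac\pi2$, then \eqref{VI2} with $L=[0,-E]$ gives $\eta(\{-E\})\le\rho(\{-E\})$. So in all cases, Lemma \ref{sweep} and Proposition \ref{upper} yield
\begin{equation}\label{fg}
\int_{\St}w_Ahf\,d\omega\le\int_{\St}w_Ahg\,d\omega .
\end{equation}
If $A$ consists of simple normals, then $w_A$ is the indicator function of $A$ on $\p P$. This gives the second assertion.

Suppose that $g\le\delta$ on a set of positive measure. Choose in it a compact set $A$ of positive measure, at all of whose points $h$ has a second order expansion. Write $w=w_A$. If $w(x)>0$, then by Carath\'eodory's theorem $x$ is a convex combination in which some point of $A$ has weight at least $w(x)/(n+2)$. Lemma \ref{compare} and Proposition \ref{upper} give
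\[
g\le C\min\{1,\delta w^{-k}\}\quad\text{almost everywhere on }\St\cap\{w>0\}.
\]
For $\tau\in(0,1)$, split the right side of \eqref{fg} at the level $w=\tau$. By Lemma \ref{contract},
\[
\int_{\St}w\,d\omega\le C\tau\,\omega(\St\cap\{w>0\})+C\delta\tau^{-k}\int_{\St}w\,d\omega\le C(\tau+\delta\tau^{-k})\int_{\St}w\,d\omega .
\]
The integral of $w$ is at least $\omega(A)>0$. Choosing $\tau$ with $C\tau\le\frac12$, we conclude that $\delta\ge c$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{reg}}\label{s5}

\begin{proof}[Proof of Theorem \ref{reg}]
Lemma \ref{C0} gives the inscribed ball and the $C^0$ bound. Proposition \ref{C1a}, applied in finitely many charts, gives the $C^{1,\alpha}$ bound. It also shows that $h_K$ is differentiable, as a function on $\R^{n+1}$, at every $\nu\in\St$. Thus the supporting hyperplane with normal $\nu$ meets $K$ only at $\nabla h_K+h_K\nu$.

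For $\nu\in\p\St$ this point lies in $\p\R^{n+1}_+$, because $K\in\K_\theta$. Its height is $\cos\theta\,h_K-\sin\theta\,\nabla_\mu h_K$, so the Robin condition holds.

The assertion on the area measures follows from Proposition \ref{W21} and (P1). Finally, the distribution $\nabla^2h_K+h_K\sigma$ is a positive semidefinite matrix-valued measure with trace $nS_1(K)$. It is therefore bounded in $L^{1+\eps}(\St)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{exist}. Propositions \ref{upper} and \ref{lower} give $S_k^\theta(K)=g\omega$ with $c\le g\le C$, and $g=f$ at almost every simple normal. Theorem \ref{reg} then applies with $c,C$ in place of $\lambda,\Lambda$.
\end{proof}

We close by showing that at obtuse angles Theorem \ref{reg} cannot be improved to a bound on the Hessian, even for smooth data.

\begin{exa}\label{example}
Let $\frac\pi2<\theta<\pi$ and $k\ge2$. Parametrize a convex hypersurface of revolution by the angle $\phi\in[0,\theta)$ between $\nu$ and $E$. If $r(\phi)>0$ is the radius of curvature of the meridian, then the distance to the axis is $R(\phi)=\int_0^\phi r(s)\cos s\,ds$. Since the cosine changes sign on $(0,\theta)$, we can choose $r$ smooth, positive and constant near $0$, in such a way that $R=(\theta-\phi)^{1/k}$ near $\theta$. Place the resulting vertex on $\p\R^{n+1}_+$. The enclosed body belongs to $\K_\theta$ and is an exact solution for
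\[
f=\frac{(R^k)'}{n\cos\phi\,\sin^{k-1}\phi}+\frac{n-k}{n}\,\frac{R^k}{\sin^k\phi}.
\]
This function is smooth and positive on the closed cap $\St$. However, $h''+h=r$ grows like $(\theta-\phi)^{\frac1k-1}$. So $h\notin C^{1,\beta}(\St)$ for $\beta>\frac1k$, and $h\notin W^{2,\frac k{k-1}}(\St)$.

Now replace $R^k$ by $R^k+s\chi$, where $s>0$ is small and $\chi$ is a cutoff function supported near $\theta$ and equal to $1$ in a smaller neighborhood. This gives smooth strictly convex capillary hypersurfaces. As $s\to0$, their data converge smoothly to $f$, while $\max|\nabla^2h|\to\infty$.
\end{exa}

\end{document}
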